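\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\newcommand{\Vo}[1]{(\mathrm{V}_{#1})}

\title[Very moving subvarieties and torus actions]
{Very moving subvarieties:\\ bigness, torus actions and logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
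Voisin conjectured that a subvariety of a complex projective manifold has big class if it can be deformed to pass through a general point with a general tangent space. We prove this, in every dimension and codimension, for varieties with a torus action of complexity at most two and for horospherical varieties of complexity at most two. We also prove it for surfaces in spherical varieties and in GKM varieties. The conjecture for arbitrary varieties is not settled here. Our main tool uses mixed Hodge theory to attach to a suitable nef class a non-zero logarithmic form, which vanishes on the subvarieties where the class has degree zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A class of $k$-cycles on a smooth complex projective variety is \emph{big} if it lies in the interior of the cone spanned by the effective classes. For divisors and curves, bigness is closely tied to the way in which the cycles move. In the intermediate dimensions, several familiar properties fail. Nef classes need not be pseudo-effective \cite{DELV}, and a subvariety with ample normal bundle need not have big class \cite{Voisin}. It is therefore difficult to show that a given subvariety is big without first computing the whole effective cone.

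\subsection{Very moving subvarieties}

Let $X$ be a smooth complex projective variety of dimension $n$. Following \cite{Voisin}, a smooth $k$-dimensional subvariety $V\subset X$ is \emph{very moving} if, for a general point $x\in X$ and a general $k$-plane in $T_xX$, some deformation of $V$ passes through $x$ with that tangent plane.

\begin{conjecture}[\cite{Voisin}]\label{conj:voisin}
The class of a very moving subvariety is big.
\end{conjecture}

Voisin showed that this statement would imply the generalised Hodge conjecture for complete intersections of coniveau $2$. It is known for curves and divisors \cite{Voisin}. On rational homogeneous spaces it follows from Kleiman's transversality theorem. We know of no other general result for $2\leq k\leq n-2$.

We work with a weaker hypothesis, which is better suited to induction.

\begin{definition}\label{def:nondeg}
A \emph{family of $k$-folds} in $X$ is an irreducible closed subvariety $U\subset B\times X$, where $B$ is an irreducible variety, whose general fibre $V_b\subset X$ is irreducible of dimension $k$. It is \emph{non-degenerate} if $U$ dominates $X$ and every non-zero rational $k$-form on $X$ has non-zero restriction to the general $V_b$. We say that $X$ \emph{satisfies $\Vo{k}$} if the general member of every non-degenerate family of $k$-folds has big class.
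\end{definition}

Property $\Vo{k}$ implies Conjecture~\ref{conj:voisin} for the $k$-dimensional subvarieties of $X$, see Lemma~\ref{lem:verymoving}.

\subsection{Torus actions}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let an algebraic torus $T$ act on a smooth projective variety $X$, and let $k\geq1$. Assume that the union of the orbits of dimension less than $k$ has dimension at most $k+1$. Then $X$ satisfies $\Vo{k}$.
\end{theorem}

Recall that the \emph{complexity} of a torus action is the codimension of a general orbit.

\begin{corollary}\label{cor:complexity}
A smooth projective variety with a torus action of complexity at most two satisfies $\Vo{k}$ for all $k$. In particular, Conjecture~\ref{conj:voisin} holds on it in every dimension and codimension.
\end{corollary}

The quotient by the torus may be any surface, so the effective cones in Corollary~\ref{cor:complexity} need not be polyhedral. The proof does not compute them.

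Theorem~\ref{thm:main} comes from a reduction that needs no bound on the complexity. Suppose that $T$ acts faithfully, and let $\lambda\colon\C^*\to T$ be non-trivial. The \emph{sink} $Y_\lambda\subsetneq X$ is the component of the fixed locus of $\lambda$ that contains $\lim_{s\to0}\lambda(s)x$ for general $x$.

\begin{theorem}\label{thm:sinks}
Let a torus of dimension $r\geq k\geq 1$ act faithfully on a smooth projective variety $X$. If $r=k$, assume that numerical and homological equivalence agree for cycles of codimension $k$ on each sink. If every sink satisfies $\Vo{k}$, then so does $X$.
\end{theorem}

The assumption on equivalence relations always holds for $k\leq2$ \cite{Lieberman}. It will be automatic in all our applications.

Degenerating cycles to invariant ones is a classical technique, due to Hirschowitz \cite{Hirschowitz} and Fulton--MacPherson--Sottile--Sturmfels \cite{FMSS}. A degeneration of this kind quickly gives the case $r>k$, which is enough for toric varieties and for complexity one. The case $r=k$ needs a different argument. A holomorphic $k$-form $\sigma$ defines a nef class $i^{k^2}\sigma\wedge\bar\sigma$, of degree zero exactly on the subvarieties where $\sigma$ vanishes; this is how Voisin produces subvarieties that are not big. We go in the opposite direction. From a nef class that vanishes on the sinks, we construct a logarithmic $k$-form that vanishes on the subvarieties of degree zero, see Proposition~\ref{prop:form}.

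\subsection{Reductive groups}

Let a connected reductive group $G$ act on $X$. The complexity of the action is the codimension of a general orbit of a Borel subgroup, and $X$ is \emph{spherical} when it is zero. The action is \emph{horospherical} if the stabiliser of a general point contains a maximal unipotent subgroup.

\begin{theorem}\label{thm:reductive}
Let a connected reductive group act on a smooth projective variety $X$.
\begin{enumerate}
\item If the complexity is at most one, for instance if $X$ is spherical, then $X$ satisfies $\Vo{2}$.
\item If the action is horospherical of complexity at most two, then $X$ satisfies $\Vo{k}$ for all $k$.
\end{enumerate}
\end{theorem}

\begin{remark}
These results do not decide Conjecture~\ref{conj:voisin} in general. They cover all fourfolds with a faithful action of $(\C^*)^2$, but not surfaces in a fourfold that only carries a $\C^*$-action. For arbitrary spherical varieties, they leave out the range $3\leq k\leq n-2$.
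\end{remark}

\subsection*{Organisation of the paper}
Section~\ref{sec:families} collects the elementary properties of non-degenerate families. The logarithmic form is constructed in Section~\ref{sec:forms}. Section~\ref{sec:proofs} contains the proofs of the results stated above, and Section~\ref{sec:applications} gives examples.

\section{Non-degenerate families}\label{sec:families}

In this section $X$ is a smooth complex projective variety of dimension $n$. Subvarieties are irreducible.

\subsection{Nef classes and null subvarieties}

Let $N_k(X)$ be the space of real $k$-cycles modulo numerical equivalence. Its dual $N^k(X)$ consists of the numerical classes of real cycles of codimension $k$. A class $\nu\in N^k(X)$ is \emph{nef} if $\nu\cdot V\geq0$ for every $k$-dimensional subvariety $V$. We then call $V$ \emph{null} if $\nu\cdot V=0$. We refer to \cite{FL} for the general theory, and only use three facts.
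\begin{itemize}
\item An effective class is big if and only if no non-zero nef class vanishes on it. This is the supporting hyperplane theorem.
\item If $\nu\neq0$ is nef and $H$ is ample, then $\nu\cdot H^{n-k}>0$. Indeed, every $k$-dimensional subvariety is a component of a complete intersection of multiples of $H$.
\item The pull-back of a nef class is nef, and pull-back by a birational morphism is injective.
\end{itemize}
Thus $\Vo{k}$ says that a nef class is zero as soon as the general member of some non-degenerate family is null for it. We compare this with the cohomological convention of \cite{Voisin} in Remark~\ref{rem:homological}.

\begin{lemma}\label{lem:limit}
Let $\nu\in N^k(X)$ be nef, let $V$ be null, and let $\lambda$ be an action of $\C^*$ on $X$. Let $Z$ be a $k$-dimensional subvariety whose general point is a limit of points $\lambda(s_j)v_j$, with $v_j\in V$ and $s_j\to0$. Then $Z$ is null.
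\end{lemma}

\begin{proof}
The closure of $\{(s,\lambda(s)v)\mid s\in\C^*,\ v\in V\}$ in $\C\times X$ is flat over $\C$. Its fibre over $0$ defines an effective cycle numerically equivalent to $V$, and $Z$ is one of its components.
\end{proof}

\subsection{First properties}

\begin{lemma}\label{lem:verymoving}
If $X$ satisfies $\Vo{k}$, then every very moving $k$-dimensional subvariety $V\subset X$ has big class.
\end{lemma}

\begin{proof}
The deformations of $V$ form a bounded family. Hence, on some irreducible component of its total space, the tangent planes of the fibres are dense in the Grassmann bundle $\mathrm{Gr}(k,T_X)$. After a generically finite base change, this component gives a family of $k$-folds $V_b$ such that $[V]-[V_b]$ is effective or zero. A non-zero $k$-form is non-zero on a general $k$-plane, so this family is non-degenerate.
\end{proof}

\begin{lemma}\label{lem:image}
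Let $\varphi\colon X\dashrightarrow Y$ be a dominant rational map with $\dim Y\geq k$. The images of the general members of a non-degenerate family of $k$-folds in $X$ form a non-degenerate family of $k$-folds in $Y$. Moreover, if $\tilde X\to X$ is a birational morphism of smooth projective varieties and $\tilde X$ satisfies $\Vo{k}$, then so does $X$.
\end{lemma}

\begin{proof}
If $\eta$ is a non-zero rational $k$-form on $Y$, then $\varphi^*\eta\neq0$, so $\varphi^*\eta$ is non-zero on the general $V_b$. Therefore the image of $V_b$ has dimension $k$, and $\eta$ is non-zero on it. For the last assertion, take the strict transform of the family and the pull-back of the nef class.
\end{proof}

The next lemma extends the known case of divisors to non-degenerate families.

\begin{lemma}\label{lem:divisors}
The variety $X$ satisfies $\Vo{k}$ for $k=0$ and for $k\geq n-1$.
\end{lemma}

\begin{proof}
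Only the case $k=n-1$ needs an argument. Shrink $B$ so that the $V_b$ form a flat family of divisors, and fix $b_0\in B$. The classes $V_b-V_{b_0}$ form an irreducible constructible subset of $\mathrm{Pic}^0(X)$ containing $0$. For $m$ large, the sums of $m$ of its elements fill the abelian subvariety that it generates. So for every $b$ there are $b_1,\dots,b_m$ with
$$
V_b+V_{b_1}+\dots+V_{b_m}\sim (m+1)V_{b_0}.
$$
Let $\varphi$ be the rational map given by $|(m+1)V_{b_0}|$. Away from the base locus, the general $V_b$ is a component of the preimage of a hyperplane. If $\varphi$ were not generically finite, there would be a non-zero rational vector field tangent to its fibres, hence to the general $V_b$. Its contraction with a non-zero rational $n$-form would be a non-zero $(n-1)$-form vanishing on the general $V_b$. This is excluded, so $V_{b_0}$ is big.
\end{proof}

\section{Nef classes and logarithmic forms}\label{sec:forms}

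\subsection{Fibred models}\label{sec:model}

Let a torus $T$ of dimension $r\geq1$ act faithfully on a smooth projective variety $X$ of dimension $n$. We say that $X$ is \emph{fibred} if there are an invariant morphism $\pi\colon X\to P$ onto a smooth projective variety, a dense open set $P^0\subset P$, and an equivariant isomorphism over $P^0$
$$
\pi^{-1}(P^0)\simeq P^0\times F,
$$
where $F$ is a smooth projective toric variety with torus $T$.

Every $X$ as above is dominated by a fibred variety through an equivariant birational morphism. Indeed, $X$ contains an invariant open set of the form $P^0\times T$. Take a smooth compactification $P$ of $P^0$ and an equivariant resolution of the graph of $X\dashrightarrow P$. The generic fibre is then a smooth projective toric variety over $\C(P)$ with split torus, and it suffices to shrink $P^0$.

For the rest of this section $X$ is fibred. Let $D_\rho$ be the components of $\partial F=F\setminus T$, and set
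$$
E_\rho=\overline{P^0\times D_\rho},\qquad E=\bigcup\nolimits_\rho E_\rho,\qquad X^0=P^0\times T.
$$
The divisor $E_\rho$ is the sink of the primitive generator of the ray $\rho$. In particular it is smooth. We also write $F$ for a fibre of $\pi$ over $P^0$.

\begin{lemma}\label{lem:fibre}
Let $\nu\in N^k(X)$ be a non-zero nef class that vanishes on all the $k$-dimensional subvarieties of $E$. Then $r\leq k$, and if $r=k$ then $\nu\cdot F>0$.
\end{lemma}

\begin{proof}
Let $H$ be very ample on $X$. The Picard group of the generic fibre is generated by the $D_\rho$. So $H\sim\sum a_\rho E_\rho+Z$, where no component of $Z$ dominates $P$. For a sufficiently ample divisor $A$ on $P$ there is then an effective divisor $D$ with
$$
H+D\sim\sum a_\rho E_\rho+\pi^*A.
$$
Let $\alpha$ be a product of $n-k-1$ factors, each equal to $H$ or $\pi^*A$. These divisors are base point free, so $\nu\cdot\alpha\cdot D\geq0$. By assumption $\nu\cdot\alpha\cdot E_\rho=0$. Hence $\nu\cdot\alpha\cdot H\leq\nu\cdot\alpha\cdot\pi^*A$. Replacing the factors one at a time, we obtain
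$$
0<\nu\cdot H^{n-k}\leq\nu\cdot(\pi^*A)^{n-k}.
$$
Thus $n-k\leq\dim P=n-r$. In case of equality, $(\pi^*A)^{n-k}$ is a positive multiple of the class of $F$.
\end{proof}

The goal of this section is the following statement.

\begin{proposition}\label{prop:form}
Assume that $r=k$. Let $\nu$ be a real cycle of codimension $k$ with nef class, such that $\nu\cdot F>0$ and the cohomology class of $\nu$ restricts to zero on every $E_\rho$. Then there is a non-zero logarithmic $k$-form $\omega$ on $X^0$ that vanishes on every null subvariety meeting $X^0$.
\end{proposition}

\subsection{Construction of the form}\label{sec:construction}

We use the following facts from mixed Hodge theory \cite{Deligne2,Deligne3,PS}. The Hodge filtration is denoted by $\mathrm{Fil}$.
\begin{enumerate}
\item[(H1)] Every mixed Hodge structure has a canonical bigrading $H_\C=\bigoplus I^{p,q}$, which is respected by morphisms. It satisfies $I^{p,q}\subset\mathrm{Fil}^p$ and $I^{p,q}\cap W_{p+q-1}=0$.
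\item[(H2)] If $Y$ is a smooth variety, then $\mathrm{Fil}^kH^k(Y,\C)$ is the space of $k$-forms with logarithmic poles on a normal crossing compactification. This identification is compatible with pull-back.
\item[(H3)] Let $\Delta$ be a simple normal crossing divisor in a smooth projective variety $V$ of dimension $k$. Suppose that a logarithmic $k$-form has zero residue at each point where $k$ components of $\Delta$ meet. Then its class lies in $W_{2k-1}H^k(V\setminus\Delta)$.
\item[(H4)] A cohomology class on $X$ that vanishes on each $E_\rho$ vanishes on $E$ \cite[Proposition 8.2.7]{Deligne3}.
\end{enumerate}

We keep the assumptions of Proposition~\ref{prop:form}. By (H4), (H1) and the exact sequence of the pair $(X,E)$, the class of $\nu$ lifts to a class
$$
\tilde\nu\in I^{k,k}H^{2k}(X,E).
$$
Consider the morphism of pairs
$$
a\colon X^0\times(F,\partial F)\longrightarrow(X,E),\qquad a\big((p,t),y\big)=(p,t\cdot y).
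$$
Let $T_{>0}\simeq\R_{>0}^k$ be the positive part of $T$, and let $F_{\geq0}$ be its closure in $F$. This is a manifold with corners, and it defines a class in $H_k(F,\partial F)$. The space $H^k(F,\partial F)=H^k_c(T)$ is one-dimensional, of type $(0,0)$. By the K\"unneth formula, the slant product with $[F_{\geq0}]$ is therefore a morphism of mixed Hodge structures. We obtain
$$
\omega=a^*\tilde\nu/[F_{\geq0}]\ \in\ I^{k,k}H^k(X^0).
$$
By (H1) and (H2), we may regard $\omega$ as a logarithmic $k$-form. For every topological $k$-cycle $\gamma$ in $X^0$ we have
\begin{equation}\label{eq:period}
\int_\gamma\omega=\pm\big\langle\tilde\nu,\ a_*(\gamma\times F_{\geq0})\big\rangle.
\end{equation}
Take for $\gamma$ the compact torus in $\{p\}\times T$. By the polar decomposition of $T$, the map $\gamma\times F_{\geq0}\to F$ has degree $\pm1$. So $\int_\gamma\omega=\pm\,\nu\cdot F$, and $\omega\neq0$.

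\subsection{Residues along null subvarieties}

Let $f\colon V\to X$ be a resolution of a null subvariety that meets $X^0$. Choose an equivariant embedding $X\subset\PP(W)$, where $W=\bigoplus_m W_m$ is a representation of $T$ decomposed according to the characters $m\in\Z^k$. Let $\mathcal A$ be the finite set of those $m$ for which the $W_m$-component of $f$ is not identically zero.

After blowing up $V$, we may assume that the vanishing ideal of each of these components is invertible. We may also assume that the corresponding divisors and $f^{-1}(X\setminus X^0)$ are contained in a simple normal crossing divisor $\Delta$.

Fix a point where $k$ components of $\Delta$ meet, and local coordinates $z$ centred there in which $\Delta=\{z_1\cdots z_k=0\}$. Then
\begin{equation}\label{eq:local}
t\cdot f(z)=\Big[\sum_{m\in\mathcal A}t^mz^{a_m}w_m(z)\Big],\qquad t\in T,
\end{equation}
where $a_m\in\Z^k$, the map $w_m$ is holomorphic with values in $W_m$, and $w_m(0)\neq0$. Choose $u\in\Z_{>0}^k$ with the following property:
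\begin{itemize}
\item[$(*)$] for every $Q\subset\mathcal A$, if $m\mapsto\langle u,a_m\rangle$ agrees on $Q$ with an affine function, then $m\mapsto a_m$ agrees on $Q$ with an affine map.
\end{itemize}
This only requires $u$ to avoid finitely many hyperplanes. For small $\varepsilon>0$, set
$$
\gamma_\varepsilon=\big\{\varepsilon^u\zeta=(\varepsilon^{u_1}\zeta_1,\dots,\varepsilon^{u_k}\zeta_k)\ \big|\ \zeta\in(S^1)^k\big\}.
$$
The residue of $f^*\omega$ at our point is a non-zero constant times $\int_{\gamma_\varepsilon}f^*\omega$. In view of \eqref{eq:period}, we must locate the sets $T_{>0}\cdot f(\gamma_\varepsilon)$ as $\varepsilon\to0$. The next lemma does so by adapting the description of limits of toric varieties by regular subdivisions \cite{KSZ}.

\begin{lemma}\label{lem:limitset}
Let $L\subset X$ be the set of limits of sequences $t_j\cdot f(\varepsilon_j^u\zeta_j)$, where $t_j\in T_{>0}$, $\zeta_j\in(S^1)^k$ and $\varepsilon_j\to0$. Then $L\subset Z\cup R$, where $Z$ is a finite union of null subvarieties and $R\subset X$ is a compact semialgebraic set of real dimension less than $2k$.
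\end{lemma}

\begin{proof}
Let $x$ be such a limit. By \eqref{eq:local}, we can write $x=[\sum_{m\in Q}c_mw_m(0)]$, with $Q\subset\mathcal A$ and $c_m\neq0$. There are scalars $\kappa_j\in\C^*$ such that
\begin{equation}\label{eq:coefficients}
\kappa_j\,t_j^m\,\varepsilon_j^{\langle u,a_m\rangle}\,\zeta_j^{a_m}\longrightarrow
\begin{cases}c_m&\text{if }m\in Q,\\ 0&\text{if }m\in\mathcal A\setminus Q.\end{cases}
\end{equation}
Take logarithms of absolute values and divide by $\log\varepsilon_j$. This shows that $m\mapsto\langle u,a_m\rangle$ is a limit of affine functions on $Q$, so it is affine on $Q$. By $(*)$, the map $m\mapsto a_m$ is affine on $Q$.

Let $d$ be the dimension of the affine span of $Q$, and put
$$
O_Q=\Big\{\Big[\sum_{m\in Q}t^mz^{a_m}w_m(0)\Big]\ \Big|\ t\in T,\ z\in(\C^*)^k\Big\}.
$$
Through its coefficients, $O_Q$ is identified with a subtorus of $(\C^*)^Q/\C^*$. It has dimension $d$, because $a_m$ is affine in $m$. Subtori are closed, so $x\in O_Q$ by \eqref{eq:coefficients}. If $d<k$, we include $\overline{O_Q}\cap X$ in $R$.

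Assume now that $d=k$. Write $a_m=Cm+b$ for $m\in Q$, where $C$ is a rational $k\times k$ matrix, and put $\lambda=-C^{\mathsf T}u\in\Q^k$. The function $\langle\lambda,m\rangle+\langle u,a_m\rangle$ takes a constant value $e$ on $Q$. Write $t_j=\varepsilon_j^\lambda t_j'$. Since $Q$ spans $\R^k$ affinely, \eqref{eq:coefficients} shows that $t_j'$ stays in a compact subset of $T_{>0}$. Using \eqref{eq:coefficients} for the other characters, we deduce that
\begin{equation}\label{eq:cell}
\langle\lambda,m\rangle+\langle u,a_m\rangle>e\qquad\text{for }m\in\mathcal A\setminus Q.
\end{equation}
Passing to a subsequence, we also find $t'\in T_{>0}$ and $\zeta\in(S^1)^k$ with
\begin{equation}\label{eq:point}
x=\Big[\sum_{m\in Q}(t')^m\zeta^{a_m}w_m(0)\Big].
\end{equation}

If $\det C=0$, the points of the form \eqref{eq:point} make up a semialgebraic set of real dimension $k+\operatorname{rank}C<2k$. We include in $R$ the intersection of its closure with $X$.

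If $\det C\neq0$, the points $[\sum_{m\in Q}z^{a_m}w_m(0)]$ with $z\in(\C^*)^k$ form a subtorus of dimension $k$, so they fill $O_Q$. Let $N>0$ be an integer such that $N\lambda$ is integral. By \eqref{eq:local} and \eqref{eq:cell}, for every $z\in(\C^*)^k$,
$$
\lim_{s\to0}\ s^{N\lambda}\cdot f(s^{Nu}z)=\Big[\sum_{m\in Q}z^{a_m}w_m(0)\Big].
$$
Hence $\overline{O_Q}$ is contained in $X$, and it is null by Lemma~\ref{lem:limit}. We include it in $Z$.

There are finitely many subsets $Q$, so this concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:form}]
We have constructed $\omega\neq0$ in Section~\ref{sec:construction}. It remains to show that $f^*\omega=0$, with $f\colon V\to X$ as above.

Fix a point where $k$ components of $\Delta$ meet, take $Z$ and $R$ from Lemma~\ref{lem:limitset}, and put $K=Z\cup R\cup E$. The variety $X$ has a triangulation in which $Z$, $R$ and $E$ are subcomplexes \cite{BCR}. So $K$ is a deformation retract of an open neighbourhood $\mathcal U$, and $H_{2k}(\mathcal U,E)\simeq H_{2k}(K,E)$.

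As $\dim R<2k$, we have $H_{2k}(K,Z\cup E)=0$. Therefore $H_{2k}(Z\cup E,E)$ surjects onto $H_{2k}(K,E)$. The former group is generated by fundamental classes of components $Z_i$ of $Z$, and
$$
\langle\tilde\nu,[Z_i]\rangle=\nu\cdot Z_i=0.
$$
Thus $\tilde\nu$ vanishes on the image of $H_{2k}(\mathcal U,E)$.

The relative cycle $a_*(f_*\gamma_\varepsilon\times F_{\geq0})$ is supported on the closure of $T_{>0}\cdot f(\gamma_\varepsilon)$. Since $X$ is compact and $L\subset K$, this set lies in $\mathcal U$ for small $\varepsilon$. By \eqref{eq:period}, we obtain $\int_{\gamma_\varepsilon}f^*\omega=0$.

So all the $k$-fold residues of $f^*\omega$ vanish. By (H3), its class lies in $W_{2k-1}H^k(V\setminus\Delta)$. By (H1) it also lies in $I^{k,k}$, and so it is zero. Finally, (H2) gives $f^*\omega=0$.
\end{proof}

\section{Bigness and group actions}\label{sec:proofs}

\subsection{Reduction to the sinks}

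By \cite{BB}, a sink $Y_\lambda$ is smooth, and
$$
p_\lambda\colon X\dashrightarrow Y_\lambda,\qquad x\longmapsto\lim_{s\to0}\lambda(s)x
$$
is a dominant rational map. Any connected group that acts on $X$ and commutes with $\lambda$ preserves $Y_\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:sinks}]
Suppose that $\nu\in N^k(X)$ is non-zero and nef, and that the general member $V_b$ of a non-degenerate family is null.

We first show that $\nu$ restricts to zero in $N^k(Y_\lambda)$ for every sink. This is clear if $\dim Y_\lambda<k$. Otherwise, the closures of the $p_\lambda(V_b)$ form a non-degenerate family in $Y_\lambda$ by Lemma~\ref{lem:image}. They are null by Lemma~\ref{lem:limit}. The restriction of $\nu$ is nef and $Y_\lambda$ satisfies $\Vo{k}$, so the restriction is zero.

Let $\mu\colon\tilde X\to X$ be a fibred model as in Section~\ref{sec:model}. Each $E_\rho$ is a sink of $\tilde X$, so $\mu$ maps it into a sink of $X$. Hence the non-zero nef class $\mu^*\nu$ vanishes on the $k$-dimensional subvarieties of $E$. By Lemma~\ref{lem:fibre}, we must have $r=k$ and $\mu^*\nu\cdot F>0$.

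Represent $\nu$ by a real cycle. Its restriction to each sink of $X$ is numerically trivial, hence homologically trivial by assumption. So the cohomology class of $\mu^*\nu$ vanishes on every $E_\rho$. Proposition~\ref{prop:form} now gives a non-zero rational $k$-form that vanishes on the strict transform of the general $V_b$. This contradicts non-degeneracy.
\end{proof}

\subsection{Torus actions}

\begin{lemma}\label{lem:homnum}
Let a torus act on a smooth projective variety $Y$ with fixed locus of dimension at most two. Then numerical and homological equivalence agree on $Y$.
\end{lemma}

\begin{proof}
A general one-parameter subgroup has the same fixed locus as the torus. By \cite{Brosnan}, the Chow motive of $Y$ is a direct sum of Tate twists of the motives of the fixed components. The two equivalences agree on varieties of dimension at most two, so they agree on $Y$.
\end{proof}

We will also use that a torus acting faithfully on $X$ acts faithfully on the normal space to its fixed locus at any fixed point.

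\begin{proof}[Proof of Theorem~\ref{thm:main}]
We argue by induction on $n=\dim X$. Replacing $T$ by its image, we may assume that it acts faithfully. Let $r=\dim T$. If $r<k$, every orbit has dimension less than $k$. Then $n\leq k+1$, and Lemma~\ref{lem:divisors} applies.

Assume that $r\geq k$. The sinks are smooth $T$-stable subvarieties of smaller dimension. They inherit the hypothesis, so they satisfy $\Vo{k}$.

Let $S$ be a component of the fixed locus of $T$. The weights of its normal bundle span a space of dimension $r$. Choose $k-1$ independent ones, and let $T'$ be the identity component of their common kernel. The component of $X^{T'}$ that contains $S$ has dimension at least $\dim S+k-1$. All its $T$-orbits have dimension at most $k-1$. The hypothesis therefore gives $\dim S\leq2$. By Lemma~\ref{lem:homnum}, numerical and homological equivalence agree on every sink. We conclude by Theorem~\ref{thm:sinks}.
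\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complexity}]
We may assume that $k\geq1$ and that $T$ acts faithfully, with $r=\dim T\geq n-2$. An orbit of dimension $j$ is fixed pointwise by a subtorus $T'$ of dimension $r-j$, and only finitely many such subtori occur. As $T'$ acts faithfully on the normal spaces to $X^{T'}$, we have $\dim X^{T'}\leq n-(r-j)\leq j+2$. Taking $j\leq k-1$, we see that Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Surfaces in varieties of complexity at most one}

\begin{proof}[Proof of Theorem~\ref{thm:reductive}(1)]
We argue by induction on $\dim X$. Replace the group $G$ by its image, and let $T\subset G$ be a maximal torus. If $\dim T\leq1$, a Borel subgroup has dimension at most $2$. Then $\dim X\leq3$, and Lemma~\ref{lem:divisors} applies.

Assume that $\dim T\geq2$, and let $Y_\lambda$ be a sink. The centraliser $G_\lambda$ of $\lambda$ is connected and reductive, and it acts on $Y_\lambda$. Let
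$$
U_\lambda=\big\{g\in G\ \big|\ \lim_{s\to0}\lambda(s)g\lambda(s)^{-1}=1\big\}.
$$
If $B_\lambda$ is a Borel subgroup of $G_\lambda$, then $B_\lambda U_\lambda$ is a Borel subgroup of $G$. The map $p_\lambda$ is $G_\lambda$-equivariant and $U_\lambda$-invariant. It therefore induces an inclusion
$$
\C(Y_\lambda)^{B_\lambda}\subset\C(X)^{B_\lambda U_\lambda}.
$$
The transcendence degrees of these fields are the complexities of $Y_\lambda$ and $X$. By induction, $Y_\lambda$ satisfies $\Vo{2}$. Numerical and homological equivalence agree in codimension two \cite{Lieberman}, so Theorem~\ref{thm:sinks} applies.
\end{proof}

\subsection{Horospherical varieties}

\begin{proposition}\label{prop:induction}
Let $Q$ be a parabolic subgroup of a connected reductive group $G$. Let $Q$ act on a smooth projective variety $Y$ through a torus quotient $S$. If $Y$ satisfies $\Vo{j}$ for all $j\leq k$, then $X=G\times^QY$ satisfies $\Vo{k}$.
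\end{proposition}

\begin{proof}
The torus $S$ acts on $X$ through $Y$, and this action commutes with $G$. Let $q\colon X\to G/Q$ be the projection. Fix a maximal torus of $Q$ and a regular one-parameter subgroup $\lambda$ of it.

Let $w$ represent an element of the Weyl group, and let $U_w$ be the conjugate by $w$ of the unipotent radical of the parabolic subgroup opposite to $Q$. As a variety, $U_w$ is the product of its subgroups $U'$ and $U''$ on which $\lambda$ has negative and positive weights respectively. We get a chart
$$
U'\times U''\times Y\hookrightarrow X,\qquad (u',u'',y)\longmapsto[u'u''w,y].
$$
Here $U'\times\{1\}\times Y$ is the preimage of the Schubert cell $C_w=U'wQ/Q$. Multiplying $\lambda$ by a suitable one-parameter subgroup of $S$, we obtain an action $\lambda_w$ of $\C^*$ on $X$ which conjugates $u'$ and $u''$ by $\lambda$ and fixes $y$.

Suppose that $\nu\in N^k(X)$ is non-zero and nef, and that the general member $V_b$ of a non-degenerate family is null. Choose $w$, with $\ell=\dim C_w$ minimal, such that $\nu$ is non-zero on some $k$-dimensional subvariety of $q^{-1}(\overline{C_w})$. Then $\nu$ vanishes on all $k$-cycles lying over $\overline{C_w}\setminus C_w$.

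Let $\hat Y$ be a smooth compactification of $U'\times Y$ on which the inclusion into $X$ and the projection to $Y$ extend to morphisms $\iota$ and $h$. Put $\nu_w=h_*\iota^*\nu$. For a subvariety $Z\subset Y$ of dimension $k-\ell$, the class $h^*[Z]$ differs from that of the closure of $U'\times Z$ by a cycle supported on the boundary. Hence
\begin{equation}\label{eq:induced}
\nu_w\cdot Z=\nu\cdot\overline{U'\times\{1\}\times Z}.
\end{equation}
As $U'$ is an affine space, every $k$-cycle on $U'\times Y$ is rationally equivalent to the pull-back of a cycle on $Y$. It follows that $0\leq k-\ell\leq\dim Y$, and that $\nu_w\in N^{k-\ell}(Y)$ is non-zero and nef.

Let $\alpha\colon X\dashrightarrow U'$ and $\beta\colon X\dashrightarrow Y$ be the projections given by the chart, and let $\theta$ be a volume form on $U'$. For every non-zero rational $(k-\ell)$-form $\eta$ on $Y$, the form $\alpha^*\theta\wedge\beta^*\eta$ is non-zero on the general $V_b$. So $V_b$ dominates $U'$, and $\beta^*\eta$ is non-zero on the components of a general fibre $V_b\cap\alpha^{-1}(g)$. After a generically finite base change of $B\times U'$, the closures $Z$ of the images of these components under $\beta$ thus form a non-degenerate family of $(k-\ell)$-folds in $Y$.

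Fix a general such $Z$, with parameters $(b,g)$. A general point of $Z$ is $\beta(v)$, where $v$ is a smooth point of $V_b$ at which $\alpha|_{V_b}$ is a submersion and $\alpha(v)=g$. Given $u'\in U'$, there are points $v_s\in V_b$ tending to $v$ as $s\to0$, with $\alpha(v_s)=g\,\lambda(s)^{-1}u'\lambda(s)$. Then
$$
\lim_{s\to0}\lambda_w(s)\,g^{-1}v_s=(u',1,\beta(v)).
$$
The translate $g^{-1}V_b$ is null, because $G$ is connected. By Lemma~\ref{lem:limit} and \eqref{eq:induced}, we get $\nu_w\cdot Z=0$. This contradicts $\Vo{k-\ell}$ for $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reductive}(2)]
By \cite[Section 7]{Timashev}, $X$ contains an invariant open set $G/H\times P^0$. Here $G$ acts trivially on $P^0$, the normaliser $Q$ of $H$ is parabolic, and $S=Q/H$ is a torus. The dimension of $P^0$ is the complexity of $X$. Let $Y$ be an $S$-equivariant resolution of the closure of $S\times P^0$ in $X$. By Corollary~\ref{cor:complexity}, $Y$ satisfies $\Vo{j}$ for all $j$. The morphism $G\times^QY\to X$ is birational, so we conclude by Proposition~\ref{prop:induction} and Lemma~\ref{lem:image}.
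\end{proof}

\begin{remark}\label{rem:homological}
In \cite{Voisin}, bigness is defined in the space of algebraic cohomology classes. This makes no difference in Theorems~\ref{thm:main} and~\ref{thm:reductive}, because numerical and homological equivalence agree in the relevant degree. In Theorem~\ref{thm:main}, either $k\geq n-1$ or Lemma~\ref{lem:homnum} applies to $X$. In Theorem~\ref{thm:reductive}(2), it applies to $G\times^QY$, which dominates $X$. In Theorem~\ref{thm:reductive}(1), a maximal torus has finitely many fixed points in each $G$-orbit, and invariant subvarieties have complexity at most one \cite[Section 5]{Timashev}. So the fixed locus has dimension at most one, and Lemma~\ref{lem:homnum} applies again.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Subvarieties of arbitrary dimension}

\begin{example}
Let $X$ be the blow-up of $\PP^n$, $n\geq3$, at any finite set of points in a plane. The torus $(\C^*)^{n-2}$ that rescales the equations of the plane acts on $X$ with complexity two. So Conjecture~\ref{conj:voisin} holds on $X$, whatever the number and the position of the points.
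\end{example}

\begin{example}
Let $\mathcal E$ be a toric vector bundle of rank at most three on a smooth projective toric variety. The torus acts on $\PP(\mathcal E)$ with complexity at most two. So Conjecture~\ref{conj:voisin} holds on $\PP(\mathcal E)$ and on all its smooth equivariant blow-ups. The same is true for $\PP(L_0\oplus\dots\oplus L_r)$, where the $L_i$ are line bundles on an arbitrary smooth projective surface.
\end{example}

\subsection{Surfaces in GKM varieties}

Theorem~\ref{thm:main} also covers actions of large complexity. A smooth projective variety is \emph{GKM} if a torus acts on it with finitely many orbits of dimension at most one. The case $k=2$ of the theorem gives the following.

\begin{corollary}
Every very moving surface in a GKM variety has big class.
\end{corollary}

This applies to all smooth subvarieties of a flag variety that are stable under a maximal torus. Among them are the connected regular semisimple Hessenberg varieties and the smooth Schubert and Richardson varieties.

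\end{document}
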